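# Finiteness of stringy Hodge numbers for all reflexive Gorenstein cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gorenstein polytopes of fixed Calabi–Yau dimension, and of arbitrary dimension and index, have only finitely many stringy $E$-polynomials up to powers of 2. This answers a question of Batyrev and Nill. It extends the boundedness theorem of Borisov and Li from complete intersections to all reflexive Gorenstein cones. We also prove the two remaining identities in the Batyrev–Nill conjecture on these polynomials.

## 1. Introduction

Let $M,N$ be dual lattices of rank $D$. Following Batyrev and Borisov [BB1], a $D$-dimensional pointed polyhedral cone $K\subset M_{\mathbb R}$ is *reflexive Gorenstein* if there are $\mu\in M$ and $\eta\in N$ such that

- $K$ is generated by lattice points $m$ of *height* $\langle m,\eta\rangle=1$, and
- $K^\vee$ is generated by lattice points $e$ of *degree* $|e|:=\langle\mu,e\rangle=1$.

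The slices $P\subset K$ and $P^\times\subset K^\vee$ at level 1 are dual *Gorenstein polytopes*. Their index is $r=\langle\mu,\eta\rangle$ and their *Calabi–Yau dimension* is $n=D-2r$. Batyrev and Nill [BN] attach to $P$ a stringy $E$-function
$$E(P;u,v)=\sum(-1)^{p+q}h^{p,q}(P)\,u^pv^q ,$$
whose definition is recalled in §2.

If $\eta$ is a sum of $r$ lattice points of $P^\times$, the cone is *completely split*, and the $h^{p,q}(P)$ are the stringy Hodge numbers of an $n$-dimensional Calabi–Yau complete intersection [BB2]. The other cones describe generalized Calabi–Yau manifolds, such as the mirrors of rigid Calabi–Yau manifolds in [BB1].

For fixed $n$, both $D$ and $r$ are unbounded. Batyrev and Nill asked whether there are nevertheless only finitely many $E(P)$ up to scalar multiples [BN, Question 4.21].

**Previous results.**

- Lorenz and Nill [LN] answered the question for smooth polytopes.
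- Borisov and Li [BL1] answered it for completely split cones, by proving birational boundedness of the components of the complete intersections. They close their paper by posing the case of general cones as an open problem.
- Nill and Schepers [NS] proved that $E(P)$ is a polynomial, and that it vanishes for $n<0$.
- Knupfer and Nill [KN] recently determined when $E(P)$ vanishes, and proved that otherwise it has degree $2n$.

The last two results prove the first part of [BN, Conjecture 4.10]. The conjecture also asserts identities (i) and (ii) below. These were known when $K$ or $K^\vee$ is completely split [BN, Corollary 4.18].

**New results.**

**Theorem A.** *For every $n$ there is a finite set $\mathcal E_n\subset\mathbb Z[u,v]$ such that every Gorenstein polytope $P$ of Calabi–Yau dimension $n$ satisfies $E(P)=2^\kappa E$ for some $E\in\mathcal E_n$ and some integer $\kappa\ge0$.*

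The power of 2 is unavoidable, since a free join with $[-1,1]$ doubles $E(P)$ and preserves $n$.

**Theorem B.** *For every Gorenstein polytope $P$ of Calabi–Yau dimension $n$:*

(i) $E(P;u,0)=(-u)^nE(P;u^{-1},0)$;

(ii) $\frac{d^2}{du^2}E(P;u,1)\big|_{u=1}=\frac{n(3n-5)}{12}\,E(P;1,1)$;

(iii) *if $E(P)\neq0$, then $h^{0,0}(P)$ is a power of 2.*

Together with [NS, KN], this completes the proof of [BN, Conjecture 4.10]. For (iii), compare [NS, Question 6.4]. The two theorems give a constant $C_n$ with $h^{p,q}(P)\le C_n\,h^{0,0}(P)$. In particular, for each $n$ only finitely many Hodge diamonds with $h^{0,0}=1$ occur. We do not obtain an explicit $C_n$.

**Method.** We use the idea of [BB1] that decompositions of $\eta$ in the dual cone correspond to systems of equations. We write $\eta=\sum t_i+\frac12\sum s_j$. A Laurent polynomial with Newton polytope $P$ then becomes a quadratic form over a complete intersection of dimension at most $3n$. We show that all but boundedly many variables of this form split off as pure squares. The squares remain attached to the other variables through a binary code, which can be replaced by a code of bounded length.

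Decompositions of this shape appear in [BL2]. The use of Carathéodory's theorem to decompose $\eta$ follows [HNP]. Lemma 4.1 adapts the codimension reduction of [BL1].

## 2. Conventions and tools

We work over $\mathbb C$ and assume $n\ge0$, since otherwise $E(P)=0$. Write $\mathbb L=uv$, and $[Y]$ for the Hodge–Deligne polynomial of a variety $Y$. Batyrev's stringy $E$-function [Ba1] is denoted $E_{st}(Y)$.

For a face $F$ of $K$, with dual face $F^*$ of $K^\vee$, put
$$h_F(t)=(1-t)^{\dim F}\sum_{m\in F\cap M}t^{\langle m,\eta\rangle},\qquad 
\tilde S_F(t)=\sum_{G\le F}(-1)^{\dim F-\dim G}h_G(t)\,g([G,F];t).$$
Here $g$ is Stanley's $g$-polynomial. It is multiplicative on products of posets and equals 1 on Boolean posets. The same definitions apply to faces of $K^\vee$. Then
$$E(P)=\mathbb L^{-r}\sum_{F\le K}(-u)^{\dim F}\,\tilde S_F(v/u)\,\tilde S_{F^*}(\mathbb L).\tag{2.1}$$
This polynomial is symmetric in $u,v$ and satisfies Poincaré duality in dimension $n$. Also $E(P;u,v)=(-u)^nE(P^\times;u^{-1},v)$; see [NS, Proposition 3.2].

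A *general* Laurent polynomial with Newton polytope $\Delta$ has general coefficients on some set of lattice points of $\Delta$ containing the vertices. For polytopes $\Delta_1,\dots,\Delta_k$ and $I\subset\{1,\dots,k\}$, write $\Delta_I=\sum_{i\in I}\Delta_i$. We use four known facts.

**(F1)** [BB2, BM] Let $F\ne0$ be a face of $K$. A general hypersurface $Z_F\subset(\mathbb C^*)^{\dim F-1}$ with Newton polytope $F\cap P$ satisfies
$$\mathbb L[Z_F]=(\mathbb L-1)^{\dim F-1}+(-1)^{\dim F}H_F,\qquad H_F:=\sum_{G\le F}u^{\dim G}\tilde S_G(v/u)\,g([F^*,G^*];\mathbb L).$$

**(F2)** (Bernstein, Khovanskii; see [Kh].) A general system with Newton polytopes $\Delta_1,\dots,\Delta_k$ has a solution in the torus if and only if $\dim\Delta_I\ge|I|$ for all $I$. When $k$ equals the dimension of the torus, this is also the criterion for the mixed volume to be positive.

**(F3)** Let $V$ be a projective toric variety whose fan refines the normal fans of the $\Delta_i$. The general complete intersection in $V$ has at most
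$$1+\sum_{I\ne\emptyset,\ \dim\Delta_I=|I|}\#\{\text{relative interior lattice points of }\Delta_I\}$$
connected components. This follows from the Koszul complex and the Batyrev–Borisov vanishing theorem [CLS, Theorem 9.2.7]. By Bertini's theorem the complete intersection is normal. It is therefore irreducible if
$$\dim\Delta_I>|I|\quad\text{for all nonempty }I\subset\{1,\dots,k\}.\tag{$*$}$$

**(F4)** (Birkar [Bi, Theorem 1.1].) Fix $d$ and $\varepsilon>0$. The $d$-dimensional projective varieties $Y$ admitting a boundary $\Theta$ such that $(Y,\Theta)$ is $\varepsilon$-lc and $-(K_Y+\Theta)$ is nef and big form a bounded family.

Finally, let $\Delta_i^w$ be the face of $\Delta_i$ on which a linear form $w$ is minimal. Call $w$ **relevant** if
$$\dim\sum_{i\in I}\Delta_i^w\ge|I|\quad\text{for all }I\subset\{1,\dots,k\}.$$
By (F2), the general complete intersection meets the orbit of a cone exactly when the relative interior of that cone consists of relevant forms. In that case the whole cone does.

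## 3. A Cayley formula

A **splitting** of $P$ is a decomposition
$$\eta=t_0+t_1+\dots+t_k\qquad(k\ge0)$$
into nonzero elements of $K^\vee\cap N$ with $|t_1|=\dots=|t_k|=1$. Its *residual degree* is $\rho=|t_0|=r-k$.

Every vertex of $P$ lies in exactly one of the nonempty faces $\Delta_i=P\cap\{t_i=1\}$. Choose vertices $p_i\in\Delta_i$ and put $\Lambda=M\cap\{t_0,\dots,t_k\}^\perp$. Then $M=\Lambda\oplus\bigoplus\mathbb Zp_i$. When convenient we translate $\Delta_i$ by $-p_i$ into $\Lambda_{\mathbb R}$. The lattice polytope
$$\Pi=\rho\Delta_0+\Delta_1+\dots+\Delta_k-\mu=\{x\in\Lambda_{\mathbb R}:\langle x,e\rangle\ge-1\text{ for all vertices }e\text{ of }P^\times\}$$
is reflexive; both sides equal $(K-\mu)\cap\Lambda_{\mathbb R}$.

On its toric variety $V$, the $\Delta_i$ define base point free divisors $L_i$ with $-K_V\sim\rho L_0+L_1+\dots+L_k$. Take general $f_i$ with Newton polytopes $\Delta_i$, and set
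$$X=\{f_1=\dots=f_k=0\}\subset V,\qquad Z=X\cap\{f_0=0\}.$$
These have canonical Gorenstein singularities, and $\dim X=n+2\rho-1$. They may be empty or disconnected.

Put $\lambda(w)=-\min_\Pi w$. A smooth projective refinement of the fan gives a log resolution $\tilde X\to X$, on which the divisor of a primitive ray generator $\nu$ has discrepancy $\lambda(\nu)-1$. Summing over the cones $\tau$ of the refinement,
$$E_{st}(X)=\sum_\tau[\tilde X\cap O_\tau]\prod_{\nu\in\tau}\frac{\mathbb L-1}{\mathbb L^{\lambda(\nu)}-1}
=\sum_{w\in\Lambda^\vee}\mathbb L^{-\lambda(w)}\,[f_1^w=\dots=f_k^w=0].\tag{3.1}$$
Here $f_i^w$ is the part of $f_i$ supported on $\Delta_i^w$, and the zero sets lie in the torus $T_\Lambda=\operatorname{Spec}\mathbb C[\Lambda]$. The same formula holds for $Z$, with $f_0^w$ added. All series in this section converge absolutely for $|uv|>1$.

**Proposition 3.1.** *For every splitting,*
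$$E(P)=\mathbb L^{1-\rho}\bigl(E_{st}(Z)-\theta\,E_{st}(X)\bigr),\qquad\theta=\frac{\mathbb L^{\rho-1}-1}{\mathbb L^\rho-1}.$$

*Proof.* Let $W=\sum_{i=0}^k y_if_i$, where $y_i=\chi^{p_i}$. This is a general polynomial with Newton polytope $P$. For $w\in K^\vee\cap N$, let $W_w$ be its part supported on $w^\perp$. Set
$$\Phi(w)=[W_w=0]-[W_w=1],$$
with both sets taken in $\operatorname{Spec}\mathbb C[M]$. We compute $\mathcal I=\sum_{w\in K^\vee\cap N}\mathbb L^{-|w|}\Phi(w)$ in two ways.

Let $w$ lie in the relative interior of $F^*$, with $F\neq0$. Since $W_w$ is homogeneous of height one, (F1) gives
$$\Phi(w)=(\mathbb L-1)^{\dim F^*}\bigl(\mathbb L[Z_F]-(\mathbb L-1)^{\dim F-1}\bigr)=(\mathbb L-1)^{\dim F^*}(-1)^{\dim F}H_F .$$
The last expression is also correct for $F=0$. By Ehrhart reciprocity, the sum of $\mathbb L^{-|w|}$ over these $w$ is $h_{F^*}(\mathbb L)/(\mathbb L-1)^{\dim F^*}$. Inserting the definition of $H_F$ and summing first over $F\ge G$, we get
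$$\mathcal I=\sum_F(-1)^{\dim F}H_F\,h_{F^*}(\mathbb L)=\sum_G(-u)^{\dim G}\tilde S_G(v/u)\tilde S_{G^*}(\mathbb L)=\mathbb L^rE(P).$$

For the second computation, note that each $\bar w\in\Lambda^\vee$ has a unique lift $w_0\in N$ with minimum 0 on every $\Delta_i$. It satisfies $|w_0|=\lambda(\bar w)$. The lifts in $K^\vee\cap N$ are the elements $w=w_0+\sum c_it_i$ with integers $c_i\ge0$, and
$$W_w=\sum_{i:\,c_i=0}y_if_i^{\bar w}.$$

Stratify $T_\Lambda$ according to which $f_i^{\bar w}$ vanish. Over a stratum, rescaling the $y_i$ turns $W_w$ into a sum of distinct variables. On $(\mathbb C^*)^a$, induction on $a$ gives
$$[y_1+\dots+y_a=0]-[y_1+\dots+y_a=1]=(-1)^a.$$
So a stratum contributes to $\Phi(w)$ its own class times one factor for each $i$. The factor is $-1$ if $c_i=0$ and $f_i^{\bar w}\ne0$, and is $\mathbb L-1$ otherwise.

Now sum this factor over $c_i\geq 0$ with weight $\mathbb L^{-c_i|t_i|}$. For $i\ge1$ the result is $\mathbb L$ where $f_i^{\bar w}=0$, and 0 elsewhere. For $i=0$ it is $\mathbb L(1-\theta)$ where $f_0^{\bar w}=0$, and $-\mathbb L\theta$ elsewhere. By (3.1),
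$$\mathcal I=\mathbb L^{k+1}\bigl(E_{st}(Z)-\theta E_{st}(X)\bigr).\qquad∎$$

Call $P$ **reduced** if every splitting satisfies $(*)$.

**Lemma 3.2.** *If $P$ is not reduced and $E(P)\ne0$, then $E(P)$ equals $E(P')$ or $2E(P')$ for a Gorenstein polytope $P'$ of smaller dimension and the same Calabi–Yau dimension.*

*Proof.* Any $t_i$ can be absorbed into $t_0$. So we may choose a splitting with $k\ge1$ minimal such that $\Delta=\Delta_1+\dots+\Delta_k$ has dimension at most $k$. Proposition 3.1 gives $X\ne\emptyset$, so $\dim\Delta=k$ by (F2).

View $\Delta$ in $\Lambda_{\mathbb R}$. It is a Minkowski summand of $\Pi$ and $0\in\Pi$, so $\Delta-x_0\subset\Pi$ for some $x_0\in\Delta$. Let $x$ be a relative interior lattice point of $\Delta$, and let $e$ be a vertex of $P^\times$. If $e$ is nonconstant on $\Delta$, then
$$\langle x,e\rangle\ge\min_\Delta e+1\ge\langle x_0,e\rangle.$$
Otherwise $\langle x,e\rangle=\langle x_0,e\rangle$. Thus $x-x_0\in K\cap\Lambda_{\mathbb R}=0$. So $\Delta$ has at most one relative interior lattice point. By (F3) and the minimality of $k$, the variety $X$ has one or two components.

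The divisors $L_1,\dots,L_k$ are pulled back from the $k$-dimensional toric variety of $\Delta$, and $X$ is the preimage of finitely many points of its torus. Each component of $X$ is therefore a copy of the general fibre $V'$. This is a toric variety of dimension $n+2\rho-1$ with $-K_{V'}\sim\rho L_0|_{V'}$ ample. Hence the polytope $P'$ of $L_0|_{V'}$ is Gorenstein of index $\rho$ and Calabi–Yau dimension $n$. The restriction of $f_0$ to each component is general. Now apply Proposition 3.1 to $P$, and to $P'$ with $k=0$. ∎

By induction on the dimension, it suffices to prove Theorem A for reduced $P$.

## 4. A boundedness lemma

**Lemma 4.1.** *Let $\Lambda$ be a lattice of rank $k+b$. Let $\Delta_1,\dots,\Delta_k$ be lattice polytopes satisfying $(*)$, and let $\Pi_0$ be a polytope with vertices in $\frac12\Lambda$. Suppose that*
$$\Pi:=\Pi_0+\Delta_1+\dots+\Delta_k=\{x:\langle x,\xi\rangle\ge-1\text{ for all }\xi\in\Xi\}$$
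*for a finite set $\Xi\subset\Lambda^\vee\setminus\{0\}$. Then the following hold, with a constant $C$ depending only on $b$.*

(a) *If a finite-index sublattice $\Lambda_0\subset\Lambda$ contains the vertices of $2\Pi_0$ and of all $\Delta_i$, then $[\Lambda:\Lambda_0]\le C$.*

(b) *For $x\in\Pi_0$, put $\delta(\xi)=1+\langle x,\xi\rangle+\sum_i\min_{\Delta_i}\xi$. The sum of $\delta(\xi)$ over the relevant $\xi\in\Xi$ is at most $C$.*

(c) *If $\Pi_0$ is a lattice translate of $\rho\Delta_0$ as in §3, then $E_{st}(X)$ and $E_{st}(Z)$ lie in a finite set depending only on $b$.*

*Proof.* If $b=0$, then $(*)$ forces $\Lambda=0$. So assume $b\ge1$.

Choose a projective simplicial fan that refines the normal fan of $\Pi$ and whose rays are exactly those spanned by $\Xi$. Let $V$ be its toric variety. For a primitive ray generator $\nu$, the number $\lambda(\nu)=-\min_\Pi\nu$ is a positive element of $\frac12\mathbb Z$. Since $\lambda\le1$ on $\Xi$, we have $\lambda(\nu)\in\{\frac12,1\}$, and every element of $\Xi$ has the form $\nu$ or $2\nu$.

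Put $\Theta=\sum(1-\lambda(\nu))D_\nu$. In this proof, let $L_0,L_1,\dots,L_k$ be the nef $\mathbb Q$-divisors of $\Pi_0,\Delta_1,\dots,\Delta_k$. The pair $(V,\Theta)$ is klt, $2(K_V+\Theta)$ is Cartier, and $-(K_V+\Theta)=L_0+\dots+L_k$.

By (F2), $(L_0+\dots+L_k)^bL_1\cdots L_k>0$. Hence
$$L_{i_1}\cdots L_{i_b}\,L_1\cdots L_k>0$$
for some indices $i_1,\dots,i_b$. Let $I=\{i_1,\dots,i_b\}\setminus\{0\}$. Let $Y$ be the general complete intersection of the $L_i$ with $i\ge1$ and $i\notin I$. It is irreducible by (F3), of dimension $d=b+|I|\le2b$.

By Bertini and adjunction, $(Y,\Theta|_Y)$ is klt with $2(K_Y+\Theta|_Y)$ Cartier, so it is $\frac12$-lc. Moreover
$$-(K_Y+\Theta|_Y)\sim_{\mathbb Q}\mathcal L:=\Bigl(L_0+\sum_{i\in I}L_i\Bigr)\Big|_Y,\qquad \mathcal L^d\ge L_{i_1}\cdots L_{i_b}L_1\cdots L_k>0.$$
By (F4), $Y$ has a very ample divisor $H$ with $H^d$ bounded in terms of $b$. Adjunction on a general curve section gives $-K_Y\cdot H^{d-1}\le2+(d-1)H^d$. Since $\Theta\ge0$, the number $\mathcal L\cdot H^{d-1}$ is bounded as well.

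(a) The number $(2\mathcal L)^d$ is a mixed volume, normalized by $\Lambda$, of polytopes with vertices in $\Lambda_0$. So it is a positive integer multiple of $[\Lambda:\Lambda_0]$. By the Khovanskii–Teissier inequality it is at most $(2\mathcal L\cdot H^{d-1})^d$.

(b) We have $\delta(\nu)\ge1-\lambda(\nu)\ge0$, and $\sum\delta(\nu)D_\nu\equiv-K_V-L_1-\dots-L_k$. Therefore
$$-K_Y\equiv\sum_\nu\delta(\nu)D_\nu|_Y+\sum_{i\in I}L_i|_Y.$$
If $\nu$ is relevant, then $Y$ meets the orbit $O_\nu$ transversally, in the smooth locus of $V$. Hence $D_\nu|_Y\cdot H^{d-1}\ge1$. This bounds the sum of $\delta(\nu)$ over relevant $\nu$. Since $\delta(2\nu)=2\delta(\nu)-1$, (b) follows.

(c) Here $\Theta=0$, so $V$ is crepant over the toric variety of §3. By (3.1) we may form $X$ and $Z$ in $V$ without changing their stringy $E$-functions. They are cut out on $Y$ by at most $b+1$ divisors of bounded $H$-degree. By Bézout's theorem they have bounded degree in a projective space of bounded dimension, so they lie in a bounded family. The canonical Gorenstein members of a bounded family have finitely many stringy $E$-functions, by generic simultaneous log resolution and Noetherian induction. ∎

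Part (c), with $b=n+2\rho-1$, and Proposition 3.1 give the following.

**Corollary 4.2.** *For fixed $n$ and $\rho$, the polytopes having a splitting of residual degree $\rho$ that satisfies $(*)$ have only finitely many polynomials $E(P)$.*

It remains to deal with unbounded residual degree. From now on, "bounded" means bounded in terms of $n$ alone.

## 5. A quadratic form over a base of bounded dimension

**Lemma 5.1.** *If $P$ is reduced, there is a decomposition*
$$\eta=t_1+\dots+t_k+\tfrac12(s_1+\dots+s_q)\tag{5.1}$$
*with nonzero $t_i,s_j\in K^\vee\cap N$ such that:*

1. *$|t_i|=1$ for all $i$;*
2. *for each $j$, some vertex $m_j$ of $P$ has $\langle m_j,s_j\rangle=2$;*
3. *$\sigma:=\sum_{|s_j|>1}|s_j|\le2n$.*

*Proof.* Write $\eta$ as a sum of indecomposable elements of the monoid $K^\vee\cap N$. Those of degree 1 are the $t_i$. Each other summand $z$ takes the values 0 and 1 on the vertices of $P$. Write
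$$2z=z_1+\dots+z_p+z_0$$
in the monoid, with $|z_1|=\dots=|z_p|=1$ and $p$ maximal. The nonzero terms, over all $z$, are the $s_j$.

Suppose that a nonzero term $s$ is at most 1 on every vertex. Then $z-s\in K^\vee$, so $s=z$ by indecomposability. As $|z|\ge2$, this forces $s=z_0$. Then $z=z_1+\dots+z_p$ with $p\geq2$, a contradiction. This proves (2). By (5.1), $m_j$ pairs to zero with all $t_i$ and all $s_l$ with $l\ne j$.

By Carathéodory's theorem, write $z_0=\sum c_ae_a$ with $c_a>0$ and linearly independent vertices $e_a$ of $P^\times$. Suppose $c_a>\frac23$. At a vertex of $P$ where $z_0$ equals $0$, $1$ or $2$, the integer value of $e_a$ is then at most $0$, $1$ or $2$ respectively. So $z_0-e_a\in K^\vee$, contradicting the maximality of $p$. Hence all $c_a\le\frac23$, and the total number of vectors $e_a$, over all $z$, is at least $\frac32\sigma$.

Let $q_1$ be the number of $s_j$ of degree 1. These $s_j$, the $t_i$ and all the $e_a$ are linearly independent. Indeed, evaluating a relation at a vertex where $t_i=1$, or at $m_j$, shows that the coefficients of $t_i$ and $s_j$ vanish. The vectors $e_a$ belonging to different $z$ are nonzero on disjoint sets of vertices of $P$, so their coefficients vanish too.

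All these forms are constant on each $\Delta_i=P\cap\{t_i=1\}$. If $q=0$ then (3) is trivial. Otherwise $t_0=\frac12\sum s_j$ completes the $t_i$ to a splitting, which satisfies $(*)$. Since $D=n+2k+q_1+\sigma$, we get
$$k\le\dim(\Delta_1+\dots+\Delta_k)\le D-k-q_1-\tfrac32\sigma=n+k-\tfrac12\sigma.\qquad∎$$

If $q=0$, then $P$ has a splitting with $\rho=1$, and Corollary 4.2 applies. So assume $q\ge1$, and use the splitting with $t_0=\frac12\sum s_j$. For each vertex $m$ of $\Delta_0$, the vector $(\langle m,s_l\rangle)_l$ is a sum of two standard basis vectors, say the $j$-th and $l$-th, possibly with $j=l$. We call $\{j,l\}$ the *type* of $m$.

Let $\Gamma=M\cap\{t_i,s_j\}^\perp$, and write $\bar e$ for the restriction of $e\in N$ to $\Gamma$. The $t_i$ $(i\geq1)$ and $s_j$ are linearly independent, so $\Gamma$ has rank $k+b$ with
$$b=n+\sum_j(|s_j|-1)\le3n.$$
We have
$$\{x\in\Gamma_{\mathbb R}:\langle x,\bar e\rangle\ge-1\text{ for all vertices }e\text{ of }P^\times\}=(K-\mu)\cap\Gamma_{\mathbb R}=\Pi_0+\sum_{i=1}^k\Delta_i-\mu,\tag{5.2}$$
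where
$$\Pi_0=\{x\in\mathbb R_{\ge0}\Delta_0:\langle x,s_j\rangle=|s_j|\text{ for all }j\}.$$

*The vertices of $\Pi_0$ lie in $\frac12M$.* This is the usual half-integrality of fractional matchings. Introduce a variable $y_{m,j,l}\ge0$ for each vertex $m$ of $\Delta_0$ and each ordering $(j,l)$ of its type. For each $j$, require that the variables with first index $j$ sum to $|s_j|$, and likewise those with second index $j$. This defines a bipartite transportation polytope, which has integral vertices. The map $y\mapsto\frac12\sum y_{m,j,l}\,m$ sends it onto $\Pi_0$.

Thus, after lattice translations of the summands, Lemma 4.1 applies to (5.2), with $\Xi$ the set of nonzero $\bar e$.

**Proposition 5.2.** *There is a set $J\subset\{j:|s_j|=1\}$, with $q-|J|$ bounded, such that every relevant vertex of $P^\times$ either equals some $s_j$ with $j\in J$, or vanishes on all $m_j$ with $j\in J$.*

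*Proof.* Let $R$ be the set of relevant vertices $e$ of $P^\times$ with $\bar e\ne0$. For $e\in R$ and $i\ge1$ we have $\min_{\Delta_i}e=0$. Otherwise $e-t_i$ would be an element of $K^\vee$ of degree 0, giving $e=t_i$ and $\bar e=0$.

Apply Lemma 4.1(b) to the point $x=\frac12\sum|s_j|m_j\in\Pi_0$. Taking the translation by $-\mu$ into account, we find for $e\in R$ that
$$\delta(\bar e)=1+\langle x-\mu,e\rangle=\tfrac12\sum_j|s_j|\langle m_j,e\rangle.$$
So $\sum_j\langle m_j,e\rangle\le2C$ for all $e\in R$, and this sum is nonzero for at most $2C$ values of $\bar e$.

Next we bound the number of $e\in R$ with a given restriction. Fix one such vertex $e^0$, and let $J_0=\{j:\langle m_j,e^0\rangle>0\}$. Then $|J_0|\le2C$. Any other such vertex has the form
$$e=e^0+\sum_j c_js_j.$$
No $t_i$ occurs, because both $e$ and $e^0$ have minimum 0 on $\Delta_i$. For $j\notin J_0$ we have $c_j=\frac12\langle m_j,e\rangle\ge0$.

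We claim that $e$ is determined by the numbers $\langle m_j,e\rangle$ with $j\in J_0$. If not, there are two such vertices $e,e'$ with $c_l=c'_l$ for all $l\in J_0$, and $c_j>c'_j\ge0$ for some $j\notin J_0$. Let $m$ be any vertex of $P$ with $\langle m,s_j\rangle>0$, and let $\{j,l\}$ be its type.

- If $l\in J_0$, then $\langle m,e\rangle=\langle m,e'\rangle+c_j-c_j'>0$.
- If $l\notin J_0$, then $\langle m,e\rangle=\langle m,e^0\rangle+c_j+c_l>0$.

Hence $e-\varepsilon s_j\in K^\vee$ for small $\varepsilon>0$. Since $e$ spans an extremal ray, it is proportional to $s_j$. This contradicts $\bar e\neq0$ and proves the claim.

It follows that boundedly many $e\in R$ are nonzero on some $m_j$, and each of them is nonzero on at most $2C$ of the $m_j$. Define
$$J=\{j:|s_j|=1\text{ and }\langle m_j,e\rangle=0\text{ for all }e\in R\}.$$
By the above and Lemma 5.1(3), $q-|J|$ is bounded.

Finally, a vertex $e$ with $\bar e=0$ is a linear combination of the $t_i$ and $s_j$. Evaluating at $p_i$ and $m_j$ shows that the coefficients are nonnegative. By extremality, $e$ is proportional to a single $t_i$ or $s_j$. So it too has the required property. ∎

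If $J=\emptyset$, then $\rho=\frac12\sum|s_j|$ is bounded and Corollary 4.2 applies. So assume $J\ne\emptyset$.

## 6. Splitting off the squares

Let $M'_{\mathbb R}=\{s_j:j\in J\}^\perp$ and $N'_{\mathbb R}=\{m_j:j\in J\}^\perp$. These spaces are dual to each other. Consider the projection
$$\pi:M_{\mathbb R}\to M'_{\mathbb R},\qquad\pi(m)=m-\tfrac12\sum_{j\in J}\langle m,s_j\rangle m_j.$$
Put $K'=\pi(K)$ and
$$K^+=K'\oplus\bigoplus_{j\in J}\mathbb R_{\ge0}m_j\ \supset K.$$
Its dual cone is
$$(K^+)^\vee=(K^\vee\cap N'_{\mathbb R})\oplus\bigoplus_{j\in J}\mathbb R_{\ge0}s_j,\tag{6.1}$$
which contains all the $t_i$ and all the $s_j$.

**Proposition 6.1.** *The cone $K^+$ is reflexive Gorenstein, with the same $\mu$ and $\eta$. Its polytope $P^+$ has the same faces $\Delta_1,\dots,\Delta_k$, and $E(P^+)=E(P)$.*

*Proof.* **Step 1: every relevant $w\in K^\vee$ lies in $(K^+)^\vee$.** After subtracting nonnegative multiples of the $t_i$, we may assume $\min_{\Delta_i}w=0$ for $i\ge1$. Write $w$ as a positive combination of vertices $e$ of $P^\times$. Each such $e$ vanishes on $\Delta_i^w$. So $\Delta_i^e\supset\Delta_i^w$, and $e$ is relevant. By Proposition 5.2, $e$ lies in the cone (6.1).

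**Step 2: if the type of a vertex $m$ is contained in $J$, then $\pi(m)=0$.** The point $y=2\pi(m)$ lies in $\Gamma\cap K^+$. If $w\in N_{\mathbb R}$ is relevant, then so is $w+c\eta$, which lies in $K^\vee$ for $c\gg0$. By Step 1, $\langle y,w\rangle\ge0$ for every relevant $w$.

Suppose $y\ne0$. Let $B$ be the general complete intersection of $\Delta_1,\dots,\Delta_k$ in a smooth projective toric compactification of $T_\Gamma$ whose fan refines their normal fans. By $(*)$, the family $\Delta_1,\dots,\Delta_k,[0,y]$ satisfies the criterion in (F2). So $\chi^y$ takes infinitely many values on $B$. It therefore has a pole along a component of some $B\cap D_\nu$, and then $\langle y,\nu\rangle<0$. By transversality $B$ meets $O_\nu$, so $\nu$ is relevant. This is a contradiction.

**Step 3: $K^+$ is reflexive Gorenstein.** By Step 2, $K'$ is generated by

- the vertices of $P$ lying in $M'_{\mathbb R}$, and
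- the points $2m-m_j$, where $m$ is a vertex of type $\{j,l\}$ with $j\in J$ and $l\notin J$.

These points and the $m_j$ are lattice points of height 1. The first summand of (6.1) is a face of $K^\vee$, so $(K^+)^\vee$ is generated by lattice points of degree 1. The forms $t_1,\dots,t_k$ vanish on the new generators, so $\Delta_1,\dots,\Delta_k$ are unchanged. Only $\Delta_0$ is replaced, by a polytope $\Delta_0^+\supset\Delta_0$.

**Step 4: $E(P^+)=E(P)$.** Let $\Lambda$ be the lattice of the splitting, as in §3. Take a relevant $\bar w\in\Lambda^\vee$ and its lift $w_0$ with minimum 0 on each of $\Delta_0,\dots,\Delta_k$. By Step 1, $w_0$ also has minimum 0 on $\Delta_0^+$. So the support functions of $\Delta_0$ and $\Delta_0^+$ agree on relevant forms. The same then holds for the two discrepancy functions $\lambda$.

Choose a smooth projective fan refining the two fans of §3. The complete intersection $\tilde X$ is the same for $P$ and $P^+$. It lies in the open set formed by the relevant cones, where the divisors $L_0$ and $L_0^+$ agree and the discrepancies agree. Hence $E_{st}(X)=E_{st}(X^+)$.

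General polynomials $f_0$ and $f_0^+$ are both sections of $L_0^+$ whose zero loci on $\tilde X$ are transversal to all strata. Such sections form a Zariski open, hence connected, subset of a vector space. The closed strata of the two zero loci are therefore deformation equivalent smooth projective varieties, and have equal Hodge numbers. By (3.1), $E_{st}(Z)=E_{st}(Z^+)$. Now apply Proposition 3.1. ∎

The decomposition of $K^+$ need not respect the lattice. Put
$$M'=M\cap M'_{\mathbb R},\qquad M''=\pi(M),\qquad Q=M''/M'.$$
Since $2M''\subset M'$, the group $Q$ is an $\mathbb F_2$-vector space. The lattice dual to $M''$ is $N'=N\cap N'_{\mathbb R}$. Let $N''$ be the lattice dual to $M'$. The pairing $2\langle\cdot,\cdot\rangle \bmod 2$ identifies $N''/N'$ with $Q^\vee$.

**Lemma 6.2.** *The order of $Q$ is bounded.*

*Proof.* Let $\Gamma''=M''\cap\Gamma_{\mathbb R}$. The decomposition (5.1) is valid for $K^+$. So (5.2) holds for $K^+$, with a polytope $\Pi_0^+$ whose vertices lie in $\frac12M$.

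By (6.1), each vertex of $(P^+)^\times$ lies in $N'$ or is some $s_j$. It is therefore integral on $\Gamma''$. Lemma 4.1(a), applied to $\Gamma\subset\Gamma''$, bounds $[\Gamma'':\Gamma]$.

The forms $t_1,\dots,t_k$ and $s_j$ $(j\notin J)$ lie in $N'$. They define a map $M''\to\mathbb Z^k\oplus\mathbb Z^{q-|J|}$ with kernel $\Gamma''$. The points $p_i$ $(i\geq1)$ and $m_j$ $(j\notin J)$ lie in $M'$, so the image of $M'$ contains $\mathbb Z^k\oplus2\mathbb Z^{q-|J|}$. Hence $|Q|\le2^{q-|J|}[\Gamma'':\Gamma]$. ∎

## 7. Shortening the code: proof of Theorem A

Write elements of $M_{\mathbb R}$ and $N_{\mathbb R}$ as
$$(m',c)=m'+\tfrac12\sum_{j\in J}c_jm_j,\qquad(w',d)=w'+\tfrac12\sum_{j\in J}d_js_j .$$
The pairing becomes $\langle m',w'\rangle+\frac12c\cdot d$. We have $\mu=(\mu',\mathbf 1)$ and $\eta=(\eta',\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.

Let $\mathcal C\subset\mathbb F_2^J$ be the set of reductions $\bar c$ of the points $(m',c)\in M$. The rule $\varphi(\bar c)=[m']$ is a well-defined linear surjection $\mathcal C\to Q$, and
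$$M=\{(m',c)\in M''\times\mathbb Z^J:\bar c\in\mathcal C,\ \varphi(\bar c)=[m']\}.\tag{7.1}$$
Put $\mathcal D=(\ker\varphi)^\perp\subset\mathbb F_2^J$, and define $\psi:\mathcal D\to Q^\vee$ by $\psi(d)(\varphi(c))=c\cdot d$. The lattice dual to (7.1) is
$$N=\{(w',d)\in N''\times\mathbb Z^J:\bar d\in\mathcal D,\ \psi(\bar d)=[w']\}.\tag{7.2}$$
The conditions $\mu\in M$ and $\eta\in N$ say that
$$\mathbf 1\in\mathcal C\cap\mathcal D,\qquad\varphi(\mathbf 1)=[\mu'],\qquad\psi(\mathbf 1)=[\eta'].\tag{7.3}$$

Now keep $K',M',M'',\mu',\eta'$ fixed. A **code** is any triple $(J,\mathcal C,\varphi)$, consisting of a nonempty finite set, a subspace $\mathcal C\subset\mathbb F_2^J$ and a linear surjection $\varphi:\mathcal C\to Q$, that satisfies (7.3).

For any code, the cone $K'\oplus\mathbb R_{\ge0}^J$ is reflexive Gorenstein with respect to the lattices (7.1) and (7.2). Indeed, it is generated by points of $M'$ of height 1 and by twice the standard basis vectors. Its dual is generated by points of $N'$ of degree 1 and by twice the standard basis vectors. The index is $r'+|J|/2$, where $r'=\langle\mu',\eta'\rangle$. So the Calabi–Yau dimension is $\dim K'-2r'=n$, whatever the code.

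Define the *signature* of a code to be
$$\Omega=\{(\varphi(a),\psi(a)):a\in\mathcal C\cap\mathcal D\}\subset Q\times Q^\vee.$$

**Lemma 7.1.** *The polytope of a code has stringy $E$-polynomial $2^\kappa E_\Omega$, where $0\le\kappa\le|J|$, and $E_\Omega\in\mathbb Z[u,v]$ depends on the code only through $\Omega$.*

*Proof.* For a face $F$ of $K'$ and $\alpha\in Q$, define $h_{F,\alpha}$ and $\tilde S_{F,\alpha}$ as in §2, counting only points in the coset $\alpha$. These lie in $\mathbb Z[t^{1/2}]$. Define $\tilde S_{F^*,\beta}$ for $\beta\in Q^\vee$ in the same way.

The faces of $K'\oplus\mathbb R^J_{\geq0}$ are the cones $F_A=F\oplus\mathbb R^A_{\ge0}$ with $A\subset J$. Identify subsets of $J$ with vectors in $\mathbb F_2^J$. Sorting the points of (7.1) by $\bar c$ gives
$$h_{F_A}(t)=\sum_{A'\subset A,\ A'\in\mathcal C}t^{|A'|/2}\,h_{F,\varphi(A')}(t).$$
Boolean factors do not change $g$. So inclusion–exclusion over the subsets of $A$ gives
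$$\tilde S_{F_A}(t)=\begin{cases}t^{|A|/2}\,\tilde S_{F,\varphi(A)}(t)&\text{if }A\in\mathcal C,\\0&\text{otherwise.}\end{cases}$$
The dual face is $F^*\oplus\mathbb R_{\ge0}^{J\setminus A}$. The same formula holds for it, with $\mathcal D$ and $\psi$.

By (7.3), only sets $A\in\mathcal C\cap\mathcal D$ contribute to (2.1). For these, $\psi(J\setminus A)=\psi(A)+[\eta']$, and $|A|\equiv[\eta'](\varphi(A))\pmod 2$. The extra monomial factors cancel, since
$$\mathbb L^{-|J|/2}\,u^{|A|}\,(v/u)^{|A|/2}\,\mathbb L^{|J\setminus A|/2}=1.$$
Hence (2.1) equals $2^\kappa E_\Omega$, where $2^\kappa$ is the order of the kernel of $\mathcal C\cap\mathcal D\to\Omega$, and
$$E_\Omega=\mathbb L^{-r'}\sum_{(\alpha,\beta)\in\Omega}(-1)^{[\eta'](\alpha)}\sum_{F\le K'}(-u)^{\dim F}\,\tilde S_{F,\alpha}(v/u)\,\tilde S_{F^*,\beta+[\eta']}(\mathbb L).$$
This expression has integer coefficients. It is a polynomial in $u,v$ because $2^\kappa E_\Omega$ is. ∎

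**Proof of Theorem A.** By Lemma 6.2, the tuples $(Q,[\mu'],[\eta'],\Omega)$ arising from reduced polytopes of Calabi–Yau dimension $n$ fall into finitely many isomorphism classes. The notions of code and signature depend only on $(Q,[\mu'],[\eta'])$. For each class that occurs, fix one code realizing it. These finitely many codes have bounded length.

So the code of $P^+$ has the same signature as a code $(J_1,\mathcal C_1,\varphi_1)$ with $|J_1|$ bounded. Let $P_1$ be the polytope of this shorter code, built from the same cone $K'$. By Proposition 6.1 and Lemma 7.1,
$$E(P)=2^\kappa E_\Omega,\qquad E(P_1)=2^{\kappa_1}E_\Omega,\qquad0\le\kappa_1\le|J_1|.$$

The elements $t_1,\dots,t_k\in N'$ define a splitting of $P_1$. Indeed, $(\eta',\mathbf 1)-\sum_{i\geq1} t_i$ is a nonzero lattice point that is nonnegative on all generators of the cone. This splitting has the same faces $\Delta_1,\dots,\Delta_k\subset K'$, so it satisfies $(*)$. Its residual degree is
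$$\tfrac12\sum_{j\notin J}|s_j|+\tfrac12|J_1|\ \le\ n+\tfrac12(q-|J|)+\tfrac12|J_1|,$$
which is bounded. By Corollary 4.2, $E(P_1)$ lies in a finite set depending only on $n$. Since $\kappa_1$ is bounded, so does $E_\Omega$.

Together with Lemma 3.2 and the cases $q=0$ and $J=\emptyset$ treated in §5, this proves Theorem A. ∎

## 8. Proof of Theorem B

We may assume $E(P)\ne0$, and then $E(P^\times)\ne0$ as well. Knupfer and Nill [KN] prove that $E(P)=0$ if and only if $\tilde S_K=0$. So $\tilde S_K$ and $\tilde S_{K^\vee}$ are both nonzero. This is our only use of [KN].

Write $K=\bigoplus_aK_a$ as a direct sum of indecomposable real cones. Decompose $K^\vee=\bigoplus K_a^\vee$, $\mu=\sum\mu_a$ and $\eta=\sum\eta_a$ accordingly, and put $n_a=\dim K_a-2\langle\mu_a,\eta_a\rangle$. For a set $A$ of indices, a subscript $A$ denotes the sum over $A$. Call $A$ *integral* if $\mu_A\in M$ and $\eta_A\in N$.

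### Part (i)

The complement of an integral set is integral, so it suffices to prove
$$E(P;u,0)=\sum_{A\text{ integral}}(-u)^{n_A}.\tag{8.1}$$

Let $W_F$ be a general combination of the monomials at the vertices of $F\cap P$. Let $R_F$ be the quotient of $\mathbb C[F\cap M]$ by the logarithmic derivatives of $W_F$. By [BM, Proposition 5.5], $\tilde S_F$ is the Hilbert series of the ideal of $R_F$ spanned by the relative interior monomials. In particular, $\tilde S_F$ has no terms below the least height of a relative interior lattice point.

Let $f$ and $f'$ be relative interior lattice points of $F$ and $F^*$, of least height and least degree respectively. We use the following computation from [NS, §3]. Write $\mu-f=\sum\beta_mm$ and $\eta-f'=\sum\alpha_ee$ as sums over vertices, with $\beta_m>0$ for $m\notin F$ and $\alpha_e>0$ for $e\notin F^*$. Expanding $\langle\mu-f,\eta-f'\rangle$ gives
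$$r-\langle f,\eta\rangle-|f'|=\sum_{e\notin F^*}\alpha_e\langle\mu-f,e\rangle+\sum_{m\notin F}\beta_m\langle m,\eta-f'\rangle-\sum_{m\notin F,\ e\notin F^*}\beta_m\alpha_e\langle m,e\rangle .$$
Every term on the right, taken with its sign, is at most 0.

The face $F$ can contribute to the $v^0$ part of (2.1) only if the left side is nonnegative, hence only if all these terms vanish. Then the vertices outside $F$ are orthogonal to the vertices outside $F^*$. So $F$ is a direct summand $K_A$. The vanishing of the first two sums gives $f=\mu_A$ and $f'=\eta-\eta_A$. Thus $A$ is integral.

Conversely, let $A$ be integral and $F=K_A$. The ideal of interior monomials of $F$ is generated by $\chi^{\mu_A}$. Since $F$ is a direct summand, the logarithmic derivatives of $W_F$ are logarithmic derivatives of $W_K$. So if $\chi^{\mu_A}$ vanished in $R_F$, then $\chi^\mu=\chi^{\mu_A}\chi^{\mu-\mu_A}$ would vanish in $R_K$. This would contradict $\tilde S_K\ne0$.

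Hence the lowest term of $\tilde S_F$ is $t^{\langle\mu_A,\eta_A\rangle}$, with coefficient 1. Dually, the lowest term of $\tilde S_{F^*}$ is $t^{r-\langle\mu_A,\eta_A\rangle}$. So $F$ contributes $(-u)^{n_A}$, which proves (8.1).

### Part (iii)

Choose a maximal list of vertices $t_i$ of $P^\times$ with $z=\eta-\sum t_i\in K^\vee$. Then choose a maximal list of vertices $s_j$ with $z_0=2z-\sum s_j\in K^\vee$. Write $z_0$ as a positive combination of linearly independent vertices.

Each $s_j$ takes the value 2 at a vertex of $P$, since otherwise $z-s_j\in K^\vee$. As in Lemma 5.1, the coefficients in $z_0$ are at most $\frac23$, and the vertices of all three kinds together are linearly independent.

Suppose that $k_a$, $q_a$ and $\ell_a$ vertices of the three kinds lie in $K_a^\vee$. Then
$$2\langle\mu_a,\eta_a\rangle\le2k_a+q_a+\tfrac23\ell_a.$$
Since $E(P)\ne0$, Proposition 3.1 and (F2) give $\dim\Delta_I\ge|I|$ for all $I$. (If $z=0$, take one of the $t_i$ as $t_0$; then $E(P)=E_{st}(Z)$, so $Z\neq\emptyset$.)

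The $k_a$ faces $\Delta_i$ with $t_i\in K_a^\vee$ lie in $K_a$, and all the chosen forms are constant on each of them. Hence
$$k_a\le\dim K_a-k_a-q_a-\ell_a.$$
It follows that $n_a\ge\ell_a/3\ge0$. If $n_a=0$, then $\ell_a=0$, and so $2\eta_a\in N$. The same argument for $P^\times$ gives $2\mu_a\in M$.

Let $A_0=\{a:n_a=0\}$. By (8.1), $h^{0,0}(P)$ is the number of integral subsets of $A_0$. These subsets form the kernel of the homomorphism
$$\mathbb F_2^{A_0}\to(\tfrac12M/M)\times(\tfrac12N/N),\qquad A\mapsto(\mu_A,\eta_A).$$
So their number is a power of 2.

### Part (ii)

Apply Proposition 3.1 with $k=0$. Then $X=V$ has dimension $d=D-1$. Writing $H=L_0$, we have $-K_V\sim rH$ and $-K_Z\sim(r-1)H|_Z$.

For $Y=V$ or $Z$, put $\phi_Y(z)=\exp(-z\dim Y/2)\,E_{st}(Y;\exp z,1)$ and $e_Y=\phi_Y(0)$. Define $\phi_P$ in the same way, using $n$ as the dimension. Symmetry and Poincaré duality give $\phi'(0)=0$ in all three cases. The identity (ii) is then equivalent to $\phi_P''(0)=\frac n{12}\phi_P(0)$.

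Proposition 3.1 reads
$$\phi_P=\phi_Z-\frac{\sinh((r-1)z/2)}{\sinh(rz/2)}\,\phi_V=\phi_Z-\frac{r-1}{r}\Bigl(1-\frac{2r-1}{24}z^2+\cdots\Bigr)\phi_V .$$
The stringy Libgober–Wood identity [Ba2, BS] holds for projective varieties with log terminal singularities. In our notation it states that
$$\phi_Y''(0)=\frac{\dim Y}{12}\,e_Y+\frac16\,(-K_Y)\cdot c^{st}_{\dim Y-1}(Y).$$
For a general member $Z$ of the base point free system $|H|$, the class $c^{st}(Z)$ pushes forward to $c^{st}(V)\,H/(1+H)$ [BS]. Put $\gamma=H\cdot c^{st}_{d-1}(V)$. Since $\frac H{1+H}+\frac{H^2}{1+H}=H$, we get $H\cdot c^{st}_{d-2}(Z)=\gamma-e_Z$. Therefore
$$\begin{aligned}\phi_P''(0)&=\frac{d-1}{12}e_Z+\frac{r-1}{6}(\gamma-e_Z)-\frac{r-1}{r}\Bigl(\frac{d-2r+1}{12}e_V+\frac r6\gamma\Bigr)\\&=\frac n{12}\Bigl(e_Z-\frac{r-1}re_V\Bigr)=\frac n{12}\,\phi_P(0).\qquad∎\end{aligned}$$
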